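\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\id}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\cM}{\mathcal M}
\newcommand{\ball}{\mathbb B}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title[Friction and noise in an infinite nonequilibrium gas]{Friction and noise for a heavy probe\\ in an infinite nonequilibrium gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probe of large mass $M$ is coupled, with arbitrary strength, to an infinite ideal gas of driven or active overdamped particles. Such a medium has no relaxation time. We prove that in three or more dimensions the probe follows a deterministic trajectory, and that its fluctuations around that trajectory converge to a Langevin process, with friction and noise given to all orders in the coupling. The same holds in two dimensions for a moving probe, and for a resting probe that feels no mean force. A planar probe held at rest against a ratchet force behaves differently. It relaxes in a time $M/\log M$, and its friction and noise satisfy a second fluctuation--dissipation relation at exactly twice the effective temperature of the gas, whatever the coupling. The proofs use an exact response formula around a time-dependent trajectory.
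\end{abstract}
\maketitle

\section{\textbf{The problem}}

A probe in a driven or active fluid feels a systematic force, a friction and a noise, and the last two are no longer tied together by the temperature of the heat bath. To find them one usually assumes that the coupling is weak, or that the medium relaxes much faster than the probe moves. Both assumptions are doubtful for a colloid in a large fluid. The coupling to each nearby particle is of order one, and because particles are conserved the density relaxes arbitrarily slowly. In the time $M$ that a probe of mass $M$ needs to forget its thermal velocity it covers a distance $\sqrt M$, which is just how far the particles diffuse. It therefore keeps meeting particles that it has disturbed before. We derive the reduced dynamics of a heavy probe without either assumption, directly in infinite volume.

The medium consists of particles with positions $x^j_t\in\R^d$, $d\ge2$, and internal variables $\theta^j_t$. With $X_t$ the position of the probe,
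\begin{equation}\label{medium}
\dot x^j_t=F(\theta^j_t)-\nabla U(x^j_t-X_t)+\sqrt{2/\beta}\;\xi^j_t ,
\end{equation}
where the $\xi^j$ are independent standard white noises and $0<\beta<\infty$. The $\theta^j$ are independent diffusions on a compact connected Riemannian manifold $\Theta$ without boundary. Their generator $Q$ is the Laplacian plus a smooth vector field, and their stationary law is $\nu$. The driving force $F$ is smooth. When $\Theta$ is a point it is a constant drive, and a sphere with $F(\theta)\propto\theta$ gives active Brownian particles. The potential $U$ is any smooth function supported in a ball $\ball$, and we write $A=\nabla U$. At time zero the $(x^j,\theta^j)$ form a Poisson process with intensity $\rho\,\id x\,\nu(\id\theta)$. The probe obeys
\begin{equation}\label{probe}
M\ddot X_t+K(t/M,X_t/M,\dot X_t)=\cA_t:=\sum_jA(x^j_t-X_t),
\end{equation}
where $K(\tau,q,v)$, which is $C^2$ and globally Lipschitz, collects the external forces.

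These equations have a unique nonanticipating solution. Indeed, in a bounded time each particle stays within a bounded distance of the path it would follow without the probe, and almost surely only $O(\log(2+|x|))$ of those paths meet a ball of given radius around $x$. So finitely many particles matter locally, and the force grows at most logarithmically with $|X_t|$.

After a Galilean transformation we may assume $\nu(F)=0$, so that velocities are relative to the mean flow. A free particle then has the diffusion matrix
\[
D=\beta^{-1}\mathbf 1+\sym\int_0^\infty\nu\big(F\,(e^{tQ}F)^\tr\big)\,\id t ,
\]
with $\sym$ the symmetric part. Since the mobility is one, a scalar $D$ is the usual effective temperature of the gas.

\medskip

Let $\langle\cdot\rangle^v$ refer to the medium when the probe is dragged at constant velocity $v$. Statistical force, friction and noise strength are defined by
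\begin{equation}\label{coef}
\begin{gathered}
G(v)=\lim_{t\to\infty}\frac1t\Big\langle\int_0^t\cA_s\,\id s\Big\rangle^v,\qquad
\gamma_{ik}(v)=-\frac{\partial G_i}{\partial v_k}(v),\\
B(v)=\lim_{t\to\infty}\frac1{2t}\operatorname{Cov}^v\Big(\int_0^t\cA_s\,\id s\Big).
\end{gathered}
\end{equation}
Their existence is part of what must be shown. The reference trajectory is $Y_t=Mq(t/M)$, where $q$ solves
\begin{equation}\label{reference}
\ddot q+K(\tau,q,\dot q)=G(\dot q),\qquad 0\le\tau\le\tau_* .
\end{equation}
We prove that, as $M\to\infty$, the deviations of $X$ from $Y$ obey a Langevin equation with friction $\gamma(\dot Y_t)$ and noise strength $B(\dot Y_t)$ (Theorem \ref{thm1}). For $d\ge3$ there is no condition on the trajectory, which may stop, turn or cross itself. For $d=2$ there is an exception, a resting probe with $G(0)\neq0$. Its friction and noise grow like $\log M$, and their prefactors satisfy $\gamma_*=B_*(2D)^{-1}$ for all $U$ and $\rho$ (Theorem \ref{thm2}).

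\medskip

The question goes back to Maes \cite{maes} and to Maes and Steffenoni \cite{ms}. The latter obtained friction and noise around a time-dependent trajectory to second order in the coupling, for a quasi-static medium, assuming that the probe stays near the trajectory. That approach was developed in \cite{skf,km,tan}. Arbitrary coupling has been treated by formal expansions in the separation of time scales \cite{sh,pm1}. Closest to Theorem \ref{thm1} is the work of Pei and Maes \cite{pm2}, who derived velocity-dependent friction and noise by such an expansion for active particles in a periodic box. The nonlinear drag was also studied in \cite{kcb,wcr}. The form of the limit in Theorem \ref{thm1} is the one these works lead one to expect. What we add is a proof, in infinite volume where the separation of time scales fails, and the discovery of a case where the limit is different.

Closest to Theorem \ref{thm2} is the work of Granek, Kafri and Tailleur \cite{gkt}. In one dimension, and within adiabatic perturbation theory, they found long-time tails for an asymmetric tracer which satisfy an Einstein relation at temperature $D$. They suggested a logarithmic anomaly in two dimensions and left it to be verified. To our knowledge the planar limit process and the temperature $2D$ are new. Rigorous Langevin limits are known for gases of freely flying particles, e.g.\ \cite{hol,dgl,blb}. We know of none for an infinite active gas.

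The next section gives the response formula, with the estimates behind it proved in Appendix \ref{app}. Section \ref{sec:red} states and proves the two theorems, and Section \ref{sec:ex} makes the coefficients explicit.

\section{\textbf{Response around a time-dependent trajectory}}\label{sec:resp}

We first put the equation of motion of the probe aside and steer it. Let $N$ be a large time. Let $Y_t$, $0\le t\le2N$, be a deterministic protocol whose velocity $v_t$ is bounded and has Lipschitz constant $O(1/N)$. For $d=2$ we require that either $|v_t|$ is bounded away from zero (a \emph{moving} probe) or $v_t\equiv0$. The probe follows
\begin{equation}\label{steer}
X_t=Y_t+\int_0^tw_s\,\id s,\qquad |w_s|\lesssim N^{-1/2},
\end{equation}
where $w$ is \emph{any} nonanticipating process. It may depend on all the particles, which is how the back-reaction will be included.

For a function $f$ on $\R^d\times\Theta$ put
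\[
\int f=\int f\,\id x\,\nu(\id\theta),\qquad
\cN_t(f)=\sum_jf(x^j_t-X_t,\theta^j_t),\qquad \tN_t(f)=\cN_t(f)-\rho\int f .
\]
For $a\in\mathbb Z^d$ let $f^*(a)$ be the supremum of $|f|$ on $(a+[0,1]^d)\times\Theta$. Throughout, $\|f\|_p$ is the $\ell^p$-norm of $f^*$, and $E$ is the Banach space of continuous $f$ with $\|f\|_1<\infty$. Vector and matrix functions are treated componentwise. The gradient $\nabla$ acts on $x$, while $\partial^k$ is any derivative of order $k$ containing at most one $\theta$-derivative.

We write $\lesssim$ for an inequality up to a constant independent of $N$. For a random variable, $Z\prec a$ means
\[
\|Z\|_{L^p}\le a\,(\log N)^C\quad\text{for } p=\log N\text{ and all large }N,
\]
with $C$ independent of $N$ and of running parameters such as times and test functions. This relation is preserved by taking the maximum of $N^{O(1)}$ variables.

Let $P_r$ be the semigroup of a free particle, with generator $L^0=\beta^{-1}\Delta+F\cdot\nabla+Q$, and put $P^a_rf=(P_rf)(\cdot-a)$. Seen from a probe with velocity $v$, a particle has generator $L_v=L^0-v\cdot\nabla-A\cdot\nabla$. Define
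\begin{equation}\label{dress}
\cK_vf=\int_0^\infty A\cdot\nabla P_r^{vr}f\,\id r,\qquad \cT_v=(1+\cK_v)^{-1},\qquad n_v(f)=\rho\int\cT_vf .
\end{equation}
Like the $T$-matrix of scattering theory, $\cT_v$ sums all orders in the coupling.

\begin{lemma}\label{lem:dress}
For every $v$, the operators $\cK_v$ and $\cT_v$ are bounded on $E$, and $\cT_v$ preserves smoothness. They are norm continuous in $v$, and $C^1$ in $v$ if $d\ge3$ or $v\ne0$. If $f$ is smooth and $f,\partial f,L_vf\in E$, then $n_v(L_vf)=0$.
\end{lemma}

Take a smooth observable $g\in E$ and a horizon $t_*\le2N$, and put $h_t=\cT_{v_t}g$. We use
\begin{equation}\label{psi}
\psi_t=\int_0^{t_*-t}P_r^{Y_{t+r}-Y_t}h_{t+r}\,\id r,\qquad
\partial u_t=\int_0^\infty\partial P_r^{v_tr}h_t\,\id r .
\end{equation}
The function $u_t$, defined up to a constant, solves $-L_{v_t}u_t=g$. Using such a solution to extract a martingale is classical, see e.g.\ \cite{pv}. Here $u_t$ decays too slowly to be summed over the particles, and $\psi_t$ replaces it.

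A \emph{piece of scale} $b\ge1$ is the part $\Psi$ of an integral as in \eqref{psi} that comes from an interval of lags $r$ contained in $[b,2b]$. The lags $r\le1$ count as a piece of scale one. Put $\alpha=1/2$ if $d\ge3$, or if the probe is moving, or if $g=A$ and $n_0(A)=0$. Otherwise put $\alpha=0$.

\begin{lemma}\label{lem:est}
Let $\|g\|_1\lesssim1$ and $t\le\min(N,t_*)$, and let $\Psi$ be a piece of scale $b$ of $\psi_t$. For $k=0,1$ and all deterministic $f$,
\begin{gather}
\|\partial^k\Psi\|_1\lesssim b^{1-k/2},\qquad \|\partial^k\Psi\|_\infty\lesssim b^{-\alpha-k/2},\qquad\|\partial^k\Psi\|_2\lesssim b^{(1-\alpha-k)/2},\label{norms}\\
\|\nabla(\psi_t-u_t)\|_\infty\lesssim N^{-2/3}+(1+t_*-t)^{-\alpha-1/2},\label{adiab}\\
\cN_t(|f|)\prec\|f\|_1,\label{dens}\\
\tN_t(\nabla^k\Psi)\prec b^{(1-\alpha-k)/2}.\label{flat}
\end{gather}
The bounds \eqref{norms} also hold for the pieces of $u_t$.
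\end{lemma}

Summing over dyadic scales, and using $\int\nabla\Psi=0$, we get
\begin{equation}\label{sums}
\tN_t(\psi_t)\prec(1+t_*-t)^{(1-\alpha)/2},\qquad \cN_t(\nabla\psi_t)\prec1,\qquad\cN_t(|\partial\psi_t|^2)\prec1 .
\end{equation}
Write $\Gamma(f)_{ik}=\beta^{-1}\nabla f_i\cdot\nabla f_k+\nabla_\theta f_i\cdot\nabla_\theta f_k$. The response formula is the following.

\begin{proposition}\label{prop}
There is a continuous martingale $\cM$, with $\cM_0=0$ and quadratic variation $2\int_0^t\cN_s(\Gamma(\psi_s))\,\id s$, such that for $I=[t_1,t_2]\subset[0,\min(N,t_*)]$,
\begin{equation}\label{resp}
\begin{split}
\int_I\big(\cN_t(g)-n_{v_t}(g)\big)\id t={}&-\int_I\cN_t(\nabla\psi_t)\,w_t\,\id t+\cM_{t_2}-\cM_{t_1}\\
&+\tN_{t_1}(\psi_{t_1})-\tN_{t_2}(\psi_{t_2})-\int_I\cN_t\big(A\cdot\nabla(\psi_t-u_t)\big)\id t .
\end{split}
\end{equation}
Moreover, for every interval $I\subset[0,N]$ of length $|I|\ge1$,
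\begin{equation}\label{lln}
\int_I\big(\cN_t(g)-n_{v_t}(g)\big)\id t\prec|I|^{1/2}\,\|g\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
By construction $(\partial_t+L^0-v_t\cdot\nabla)\psi_t=-h_t$, in the classical sense by parabolic regularity, and $h_t=g-A\cdot\nabla u_t$. It\^o's formula for $z_t=(x^j_t-X_t,\theta^j_t)$ thus gives
\begin{equation}\label{ito}
\id\,\psi_t(z_t)=-\big(g+w_t\cdot\nabla\psi_t+A\cdot\nabla(\psi_t-u_t)\big)(z_t)\,\id t+\id m^j_t .
\end{equation}
The martingales $m^j$ are orthogonal, with quadratic variation $2\int\Gamma(\psi_t)(z_t)\id t$. By \eqref{dens} we may sum over $j$. Since $P_r$ preserves $\int$, we have $\rho\int\psi_t=\int_t^{t_*}n_{v_s}(g)\,\id s$, and \eqref{resp} follows.

For \eqref{lln} take $\|g\|_1=1$ and $t_*=t_2$. By \eqref{sums} the first term of \eqref{resp} is $\prec|I|N^{-1/2}$. The boundary terms are $\prec|I|^{1/2}$, and so is the martingale by the Burkholder--Davis--Gundy (BDG) inequality. The last term is $\prec|I|N^{-2/3}+|I|^{1/2}$ by \eqref{adiab} and \eqref{dens}.
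\end{proof}

Formula \eqref{resp} is exact. For $g=A$ its first line is a friction, acting on $\dot X_t-\dot Y_t$, plus a noise. By \eqref{lln}, $n_v$ is the steady density of particles seen from a probe with velocity $v$.

\section{\textbf{Reduced dynamics}}\label{sec:red}

Let $q$ solve \eqref{reference}, and start \eqref{probe} from $X_0=Y_0$ and $\dot X_0=\dot Y_0+\zeta_0/\sqrt M$, with $\zeta_0$ fixed. Below, $W$ is a standard Brownian motion in $\R^d$, and convergence is in law for the uniform topology on $[0,\tau_*]$.

\begin{theorem}\label{thm1}
The force $G(v)$ exists for all $v$. Assume one of the following:
\begin{enumerate}
\item[(a)] $d\ge3$;
\item[(b)] $d=2$ and $\dot q(\tau)\neq0$ for all $\tau\in[0,\tau_*]$;
\item[(c)] $d=2$, $\dot q\equiv0$ and $G(0)=0$.
\end{enumerate}
Then $\gamma(\dot q)$ and $B(\dot q)$ exist, are continuous in $\tau$, and are given by \eqref{gamma} and \eqref{noise}. As $M\to\infty$, the process
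$\big(M^{-1/2}(X-Y)_{M\tau},\,M^{1/2}(\dot X-\dot Y)_{M\tau}\big)$ converges to the solution $(\chi,\zeta)$ of
\begin{equation}\label{limit}
\id\chi=\zeta\,\id\tau,\qquad
\id\zeta=-\big\{(\gamma(\dot q)+K_v)\,\zeta+K_q\,\chi\big\}\id\tau+\sqrt{2B(\dot q)}\,\id W
\end{equation}
started from $(0,\zeta_0)$. Here $K_q,K_v$ are the derivatives of $K$ at $(\tau,q,\dot q)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $d=2$ and $G_0:=G(0)\ne0$. Balance this force by taking $K\equiv G_0$, and let $Y\equiv0$. As $M\to\infty$, the process $M^{1/2}\dot X_{\tau M/\log M}$ converges to the solution of
\[
\id\zeta=-\gamma_*\zeta\,\id\tau+\sqrt{2B_*}\,\id W,\qquad\zeta(0)=\zeta_0,
\]
where
\begin{equation}\label{fdr2}
B_*=\frac{G_0G_0^\tr}{4\pi\rho\sqrt{\det D}},\qquad\qquad\gamma_*=B_*\,(2D)^{-1}.
\end{equation}
For a probe held fixed, $\operatorname{Cov}^0\big(\int_0^t\cA_s\,\id s\big)=(2B_*+o(1))\,t\log t$ as $t\to\infty$.
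\end{theorem}

The rest of this section proves both theorems.

\subsection{Statistical force}

With $v_t\equiv v$ and $w=0$, \eqref{lln} shows that $G(v)$ exists and
\begin{equation}\label{force}
G(v)=n_v(A).
\end{equation}

Put $N=\tau_*M$ for Theorem \ref{thm1} and $N=\tau_*M/\log M$ for Theorem \ref{thm2}. Continue $Y$ with constant velocity after time $N$. Fix $R>|\zeta_0|$ and let $[\cdot]$ be the projection onto the ball of radius $R$. We steer the probe with $w_t=M^{-1/2}[\zeta_t]$, where
\[
\zeta_t=\zeta_0+M^{-1/2}\int_0^t\big(\cA_s-G(v_s)-\delta K_s\big)\id s
\]
and $\delta K_s=K(s/M,X_s/M,v_s+w_s)-K(s/M,Y_s/M,v_s)=O(M^{-1/2})$. This system satisfies \eqref{steer}. It coincides with \eqref{medium}--\eqref{probe} until $|\zeta_t|$ reaches $R$. Proposition \ref{prop}, with $g=A$ and $t_*=2N$, gives
\begin{equation}\label{exact}
\zeta_t=\zeta_0+\frac{\cM_t}{\sqrt M}-\frac1M\int_0^t\cN_s(\nabla\psi_s)[\zeta_s]\,\id s-\int_0^t\frac{\delta K_s}{\sqrt M}\,\id s+\frac{\varepsilon_t}{\sqrt M},
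\end{equation}
where $\varepsilon_t$ is the second line of \eqref{resp} for $I=[0,t]$.

Let $\Lambda=\lceil\log N\rceil^m$, where the integer $m$ is much larger than the exponents $C$ hidden in $\prec$. Divide $[0,N]$ into $\Lambda^2$ blocks of length $\delta=N/\Lambda^2$. We apply \eqref{lln} between integer times and \eqref{dens} on unit intervals. For $\cM$ we use BDG and \eqref{sums}. This gives
\begin{equation}\label{osc}
\text{oscillation of $\zeta$ and of $M^{-1/2}\cM$ on a block}\ \prec\ \Lambda^{-1}.
\end{equation}
It therefore suffices to analyze \eqref{exact} at the end points of the blocks.

Under the assumptions of Theorem \ref{thm1} we have $\alpha=1/2$ for $g=A$. Then \eqref{adiab}, \eqref{dens} and \eqref{sums} yield
\begin{equation}\label{eps}
\varepsilon_t\prec N^{1/4}+N^{1/3},
\end{equation}
which is negligible in \eqref{exact}.

\subsection{Friction term}

For a velocity $v$ write $h=\cT_vA$ and $u_v^\ell=\int_0^\ell P_r^{vr}h\,\id r$. By \eqref{dress}, $n_v((1+\cK_v)f)=\rho\int f$, which vanishes for $f=\nabla_iu_v^\ell$. With the semigroup property this gives
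\begin{equation}\label{gammal}
n_v(\nabla_iu_v^\ell)=-n_v\Big(\int_0^\infty\min(r,\ell)\;A\cdot\nabla\,\nabla_iP_r^{vr}h\,\id r\Big).
\end{equation}
On the other hand $G(v')-G(v)=-n_{v'}\big((\cK_{v'}-\cK_v)h\big)$, and differentiating $P_r^{v'r}$ in $v'_i$ produces $-r\nabla_i$. In cases (a)--(c), the piece of scale $b$ of the differentiated integral is $O(b^{-1/2})$ by \eqref{piece}, uniformly for $v'$ near $v$. Hence $G$ is differentiable at $v=\dot q(\tau)$, with
\begin{equation}\label{gamma}
\gamma(v)\,e_i=-n_v\Big(\int_0^\infty r\,A\cdot\nabla\,\nabla_iP_r^{vr}\cT_vA\,\id r\Big),
\qquad n_v(\nabla u^\ell_v)=\gamma(v)+O(\ell^{-1/2}),
\end{equation}
and $\gamma(\dot q)$ is continuous.

Consider a block $I$ and let $v$ be the reference velocity at its beginning. Take $\ell=\Lambda$, and split $\psi_t=\psi_t^<+\psi_t^>$ according to lags smaller or larger than $\ell$. By Lemma \ref{lem:est},
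\begin{equation}\label{tail}
\cN_t(\nabla\psi_t^>)\prec\ell^{-1/4},\qquad\|\partial\psi_t^>\|_2\lesssim\ell^{-1/4}.
\end{equation}
For $t\in I$ and $r\le\ell$ we have $\|h_{t+r}-h\|_1\lesssim\delta/N$ and $|Y_{t+r}-Y_t-vr|\lesssim r\delta/N$. So the kernel bound \eqref{kernel} gives
\begin{equation}\label{freeze}
\|\partial(\psi_t^<-u_v^\ell)\|_1\lesssim\ell\delta/N=\Lambda^{-1}.
\end{equation}
Now apply \eqref{lln} to $\nabla u_v^\ell$, whose norm in $E$ is $O(\ell^{1/2})$. On $I$ the functionals $n_{v_t}$ and $n_v$ differ by $O(\Lambda^{-2})$ in norm. Combining this with \eqref{dens} and \eqref{gamma}--\eqref{freeze},
\[
\frac1\delta\int_I\cN_t(\nabla\psi_t)\,\id t-\gamma(v)\prec\Lambda^{-1/4}.
\]
By \eqref{osc}, \eqref{sums} and the Cauchy--Schwarz inequality, we may freeze $[\zeta_t]$ on the block at a cost $\delta(\log N)^C/\Lambda$ in $L^1$. Summing over blocks, the friction term in \eqref{exact} equals $M^{-1}\int_0^t\gamma(v_s)[\zeta_s]\,\id s$, up to an error that tends to zero in probability, uniformly over the end points.

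\subsection{Noise}

In cases (a)--(c) the bounds \eqref{norms} show that $u_v^\ell$ converges uniformly to a function $u_v$ as $\ell\to\infty$, and that $\|\partial(u_v-u_v^\ell)\|_2\lesssim\ell^{-1/4}$. Hence $\Gamma(u_v)\in E$, with continuous dependence on $v$ along the trajectory. From \eqref{tail} and \eqref{freeze} we get $\|\Gamma(\psi_t)-\Gamma(u_v)\|_1\lesssim\Lambda^{-1/4}$ on the block. Then \eqref{dens} and \eqref{lln} show that the quadratic variation of $M^{-1/2}\cM_{M\tau}$ converges in $L^1$ to $2\int_0^\tau n_{\dot q}(\Gamma(u_{\dot q}))\,\id\tau'$. The same argument for constant $v$ and $w=0$, together with \eqref{resp} and \eqref{eps}, identifies the limit in \eqref{coef}:
\begin{equation}\label{noise}
B(v)=n_v\big(\Gamma(u_v)\big),\qquad u_v=\int_0^\infty P_r^{vr}\cT_vA\,\id r .
\end{equation}
By the martingale central limit theorem \cite[Thm.\ 7.1.4]{ek}, $M^{-1/2}\cM_{M\tau}$ converges to $\int_0^\tau\sqrt{2B(\dot q)}\,\id W$.

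Finally $\sqrt M\,\delta K=K_v[\zeta]+K_q\chi+O(M^{-1/2})$, where $\chi=M^{-1/2}(X-Y)=\int[\zeta]\,\id\tau$. Thus \eqref{exact} is the integral form of \eqref{limit}, with $[\zeta]$ in place of $\zeta$ in the drifts and with a forcing that converges in law. By Gronwall's lemma the solution depends continuously on the forcing, so it converges too. In particular the upper limit of the probability that $|\zeta|$ reaches $R$ is at most the corresponding probability for \eqref{limit}. That tends to zero as $R\to\infty$, which removes the truncation and proves Theorem \ref{thm1}.\qed

\subsection{Second fluctuation--dissipation relation}

We have $-L_vu_v^\ell=A-P_\ell^{v\ell}h-A\cdot\nabla(u_v-u_v^\ell)$. Apply $n_v(L_vf)=0$ to $f=u_v^\ell(u_v^\ell)^\tr$. Since $\|u_v^\ell\|_2\lesssim\ell^{(1-\alpha)/2}$, $\|P_\ell h\|_2\lesssim\ell^{-1/2}$, $\|u_v^\ell\|_\infty\lesssim\log\ell$ and $\|\nabla(u_v-u^\ell_v)\|_\infty\lesssim\ell^{-1/2}$, we obtain
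\begin{equation}\label{gk}
n_v\big(\Gamma(u_v^\ell)\big)=\sym n_v\big(u_v^\ell A^\tr\big)+O(\ell^{-\alpha/2}).
\end{equation}
In cases (a)--(c) this gives the Green--Kubo formula $B(v)=\sym n_v(u_vA^\tr)$, and \eqref{gamma} becomes
\begin{equation}\label{fdr1}
\sym\gamma(v)=\beta B(v)+\lim_{\ell\to\infty}\sym n_v\big(e^{\beta U}\nabla(e^{-\beta U}u_v^\ell)\big).
\end{equation}
As in \cite{maes,ms}, the friction is a term fixed by the noise plus a nonequilibrium correction, now to all orders in the coupling. For $F=0$ and $v=0$, an integration by parts gives $\int e^{-\beta U}(1+\cK_0)f=\int f$. Then $n_0$ has density $\rho e^{-\beta U}$ and the correction vanishes.

\medskip

In the situation of Theorem \ref{thm2} we have $\alpha=0$, and the long lags take over. The function $h=\cT_0A$ is smooth with compact support, and $\int h=G_0/\rho$. Let $\varphi$ be the centered Gaussian density with covariance $2D$, so that
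\[
\varphi(0)=\frac1{4\pi\sqrt{\det D}},\qquad\nabla\nabla\varphi(0)=-\varphi(0)\,(2D)^{-1}.
\]
By the local limit \eqref{llt}, uniformly on $\ball\times\Theta$ as $r\to\infty$,
\[
r\,P_rh\to\varphi(0)\,G_0/\rho,\qquad r^2\,\nabla_k\nabla_iP_rh\to\nabla_k\nabla_i\varphi(0)\,G_0/\rho .
\]
Insert this in \eqref{gk} and \eqref{gammal}. Using $n_0(A)=G_0$ and $\int_1^\infty\min(r,\ell)r^{-2}\id r=\log\ell+1$, we find
\begin{equation}\label{logs}
n_0\big(\Gamma(u_0^\ell)\big)=(B_*+o(1))\log\ell,\qquad n_0(\nabla u_0^\ell)=(\gamma_*+o(1))\log\ell .
\end{equation}
To transfer this to the dynamics, the longest lags must be estimated without losing powers of $\log N$.

\begin{lemma}\label{lem:sharp}
Let $d=2$, $v_t\equiv0$ and $g=A$, and let $\Psi$ be a piece of $\psi_t$ of scale $b\in[N^{3/4},2N]$. For every fixed $p\ge2$, for $k=0,1$ and $t\le N$,
\[
\|\tN_t(\nabla^k\Psi)\|_{L^p}\le C_p\,b^{(1-k)/2}(N/b)^{1/p},\qquad
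\|\cN_t(|\partial\Psi|^2)\|_{L^p}\le C_p\,(N/b)^{1/p}.
\]
\end{lemma}

Take now $\ell=N/\Lambda^4$ and $p=16m$, and write $\psi_t=u_0^\ell+\psi_t^>$. Summing Lemma \ref{lem:sharp} over dyadic scales, we have in $L^p$
\begin{equation}\label{top}
\begin{gathered}
\tN_t(\psi_t^>)=O(\sqrt N),\\
|\cN_t(\nabla\psi^>_t)|+\cN_t(|\partial\psi_t^>|^2)=O(\Lambda^{4/p})=O\big((\log N)^{1/4}\big).
\end{gathered}
\end{equation}
Recall that $M$ is of order $N\log N$. We treat the three terms of \eqref{exact} in turn; here $\delta K=0$.

\emph{Remainder.} By \eqref{flat}, $\tN_t(u_0^\ell)\prec\sqrt N/\Lambda^2$. By \eqref{adiab}, the integral in $\varepsilon_t$ is at most $CN^{-1/2}\int_0^N\cN_s(1_\ball)\,\id s$. This is $O(\sqrt N)$ in $L^p$, by \eqref{lln} for a smooth majorant of $1_\ball$. With \eqref{top} we get $\|\varepsilon_t\|_{L^p}\lesssim\sqrt N$. The maximum over the end points of the blocks is then $O(\sqrt N\Lambda^{2/p})=o(\sqrt M)$.

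\emph{Friction.} By \eqref{top}, $\psi^>$ contributes $O((\log N)^{-3/4})$. For $u_0^\ell$ we have $\|\nabla u_0^\ell\|_1\lesssim\ell^{1/2}$. So by \eqref{lln} the average of $\cN_t(\nabla u_0^\ell)$ over a block differs from $n_0(\nabla u_0^\ell)$ by a term $\prec(\ell/\delta)^{1/2}=\Lambda^{-1}$. Since $\cN_t(\nabla u_0^\ell)\prec1$, we may freeze $[\zeta_t]$ on each block as before. By \eqref{logs} and $\log\ell\sim\log M$, the friction term at $t=\tau M/\log M$ is $\int_0^\tau\gamma_*[\zeta]\,\id\tau'+o(1)$.

\emph{Noise.} Since $\|\Gamma(u_0^\ell)\|_1\lesssim(\log N)^2$, \eqref{lln} and \eqref{logs} show that $u_0^\ell$ contributes $2B_*\tau+o(1)$ to the quadratic variation of $M^{-1/2}\cM$. The contribution of $\psi^>$ tends to zero by \eqref{top}, and so do the cross terms by Cauchy--Schwarz. All these limits hold in $L^1$.

Convergence now follows as at the end of the proof of Theorem \ref{thm1}. For $w=0$ the same estimates give $\int_0^N(\cA_s-G_0)\id s=\cM_N+O(\sqrt N)$ in $L^2$, with $\operatorname{Cov}\cM_N=(2B_*+o(1))N\log N$. This proves Theorem \ref{thm2}.\qed

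\medskip

For scalar $D$, the component of $\zeta$ along $G_0$ is an Ornstein--Uhlenbeck process with stationary variance $2D$. The transverse component does not change on this time scale. The kinetic temperature of the probe along the ratchet force is thus $2D$. The shape of the probe, the strength of the coupling and the density determine only how fast that temperature is reached.

\section{\textbf{Example}}\label{sec:ex}

To make the coefficients explicit, replace $U$ by $\lambda U$ with $\lambda$ small, so that $\cT_v$ is a convergent Neumann series. Put $S_t=\int_0^tF(\theta_s)\id s$ with $\theta$ stationary, and
\[
\sigma(k,v)=\int_0^\infty e^{-|k|^2t/\beta-ik\cdot vt}\,\langle e^{ik\cdot S_t}\rangle\,\id t .
\]
Fourier transformation of \eqref{force} gives, in agreement with \cite{wcr},
\begin{equation}\label{weak}
G(v)=\lambda^2\rho\int\frac{\id k}{(2\pi)^d}\,|k|^2|\hat U(k)|^2\,k\operatorname{Im}\sigma(k,v)+O(\lambda^3).
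\end{equation}

Consider first a constant drive, an infinite-volume analogue of the toroidal trap of \cite{ms}. Relative to the flow $S_t=0$ and $\sigma=(|k|^2/\beta+ik\cdot v)^{-1}$. For $d\ge3$ or $v\neq0$, to order $\lambda^2$, the mode $k$ contributes $\lambda^2\rho|\hat U|^2kk^\tr\operatorname{Re}\sigma$ to $B$. Its contribution to $\gamma$ is that times
\[
\beta\;\frac{|k|^4-\beta^2(k\cdot v)^2}{|k|^4+\beta^2(k\cdot v)^2}.
\]
Modes with $\beta|k\cdot v|>|k|^2$ give negative friction. Theorem \ref{thm1} needs no stability assumption and covers that regime too.

Next consider planar active Brownian particles with speed $f$ and rotational diffusivity $D_r$, so that $D=\beta^{-1}+f^2/(2D_r)$. For radial $U$ we have $G(0)=0$ by symmetry. A free probe then falls under Theorem \ref{thm1}(c) and has an Ornstein--Uhlenbeck velocity on the time scale $M$, at any coupling. Asymmetric bodies are known to experience ratchet forces \cite{baek,gkt}. Whenever $G(0)\ne0$, Theorem \ref{thm2} gives the kinetic temperature $2\beta^{-1}+f^2/D_r$.

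Here is a case where $G(0)\ne0$ can be checked by hand. Let $\theta$ be Brownian motion on the circle and $F=(\cos\theta+\cos2\theta,\sin\theta)$, so that $\nu(F_1^3)=3/4$. For $k=(\kappa,0)$ and $\kappa\to\infty$, expanding $\sin(k\cdot S_t)$ gives $\operatorname{Im}\sigma(k,0)\sim-\frac34\beta^4\kappa^{-5}$. Fix a large $\kappa$ and let $U$ be $\cos(k\cdot x)$ times a slowly varying cutoff. Then $|\hat U|^2$ concentrates near $\pm k$, where the integrand of \eqref{weak} takes equal nonzero values. So $G(0)\ne0$ for small $\lambda>0$.

\section{\textbf{Summary and Outlook}}

For a heavy probe in an infinite driven or active ideal gas we have shown the following.
\begin{itemize}
\item At any coupling, the probe stays near its reference trajectory, and its fluctuations obey the Langevin equation \eqref{limit}. Weak coupling, fast relaxation of the medium and smallness of the deviations are not assumed.
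\item In two dimensions a ratchet force makes friction and noise logarithmically large. They then satisfy the relation \eqref{fdr2}, whose temperature $2D$ is a property of the free gas alone.
\end{itemize}

The formal calculation of \cite{ms} also allows interactions between the medium particles and driving forces that depend on position. Our theorems cover neither. Interactions would require a replacement for the comparison with free particles in Appendix \ref{app}. We have also left out one dimension, planar trajectories that pass through the velocity of the mean flow, hard cores, and rotation of the probe. Finally, the results concern bounded macroscopic times. The rare switches between velocities described in \cite{pm2} lie beyond them.

\appendix

\section{Estimates for the medium}\label{app}

\subsection{Free particles}

Let $\mathcal G_t$ be the Gaussian density with covariance $2t/\beta$ and $S_t=\int_0^tF(\theta_s)\id s$. Then
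$P_tf(x,\theta)=\langle(\mathcal G_t*f)(x+S_t,\theta_t)\rangle$ with $\theta_0=\theta$.
We use two standard facts on the compact manifold $\Theta$: $e^{tQ}f\to\nu(f)$ exponentially fast in supremum norm, and $|\nabla_\theta e^{tQ}f|\lesssim t^{-1/2}e^{-ct}\sup|f|$. Solving $-Qf=F$ shows that $S_t$ is, up to a bounded term, a martingale with bounded rate of quadratic variation. So $\langle|S_t|^{2d}\rangle\lesssim t^d$, and $S_t/\sqrt t$ is asymptotically Gaussian with covariance $2(D-\beta^{-1}\mathbf 1)$, uniformly in $\theta_0$.

Put $\omega_t(x)=t^{-d/2}(1+|x|^2/t)^{-d}$ for $t\ge1$, and $\omega_t=\omega_1$ for $t<1$. Then for all $k\ge0$,
\begin{equation}\label{kernel}
|\partial^kP_tf(x,\theta)|\lesssim t^{-k/2}\sum_a\omega_t(x-a)f^*(a).
\end{equation}
For $x$-derivatives, put them on $\mathcal G_t$ and use $\omega_t(x+S)\lesssim\omega_t(x)(1+|S|^2/\max(t,1))^d$. For the $\theta$-derivative, apply $\nabla_\theta$ to the Duhamel formula for $\phi_t=\nabla^{k-1}P_tf$,
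\[
\phi_t=e^{tQ/2}\phi_{t/2}+\int_{t/2}^te^{(t-s)Q}(\beta^{-1}\Delta+F\cdot\nabla)\phi_s\,\id s ,
\]
and insert the bounds on the $x$-derivatives.

If $f$ is smooth with compact support and $\int f=0$, then
\begin{equation}\label{gain}
|\partial^kP_tf(x,\theta)|\le C_{f,k}\,t^{-(k+1)/2}\,\omega_t(x),\qquad t\ge1 .
\end{equation}
Indeed, write $f=\bar f+f'$ with $\bar f(x)=\nu(f(x,\cdot))$. The function $\bar f$ is the divergence of a compactly supported field, and $\nabla$ commutes with $P_t$. For $f'$ use
\[
P_tf'=P_{t/2}\,e^{tQ/2}f'+\int_0^{t/2}P_{t-r}(\beta^{-1}\Delta+F\cdot\nabla)e^{rQ}f'\,\id r .
\]
Here $e^{rQ}f'$ decays exponentially, and the integrand carries an extra $x$-derivative.

Lastly, for smooth $f$ with compact support, and locally uniformly,
\begin{equation}\label{llt}
t^{(d+k)/2}\,\nabla^kP_tf\to\nabla^k\varphi(0)\int f\qquad(t\to\infty),
\end{equation}
with $\varphi$ the centered Gaussian density of covariance $2D$. By \eqref{gain} we may replace $f$ by $\bar f$. The claim is then the central limit theorem for $S_t/\sqrt t$, tested against the bounded Lipschitz function $\nabla^k\mathcal G_1$.

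\subsection{Integrals over lags}

Let $\Psi=\int_JP_r^{Z_r}f_r\,\id r$, where $J\subset[b,2b]$ is an interval, $b\ge1$, and $|f_r|\le f$ with $\|f\|_1\lesssim1$. By \eqref{kernel}, for $s\ge0$,
\begin{equation}\label{piece}
\|\partial^kP_s\Psi\|_1\lesssim b\,(b+s)^{-k/2},\qquad
\|\partial^kP_s\Psi\|_\infty\lesssim b^{1/2-\alpha}(b+s)^{-(1+k)/2}
\end{equation}
holds with $\alpha=0$. It holds with $\alpha=1/2$ in three situations.
\begin{itemize}
\item For $d\ge3$, since $\omega_t\le t^{-3/2}$.
\item When $f_r$ is a bounded scalar multiple of a fixed function as in \eqref{gain}.
\item When $d=2$ and $J$ is a union of $O(1)$ intervals, on each of which $e\cdot\dot Z_r\ge c>0$ for some unit vector $e$. Then $\int_J\omega_{b+s}(x-Z_r)\,\id r\lesssim(b+s)^{-1/2}$.
\end{itemize}
The last situation includes straight lines with nonzero velocity and the protocols of a moving probe. From \eqref{piece},
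\begin{equation}\label{piece2}
\|\partial^kP_s\Psi\|_2^2\lesssim b^{3/2-\alpha}(b+s)^{-1/2-k}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:dress}}

The piece of scale $b$ of $\cK_v$ has norm $O(b^{-1/2})$ by \eqref{piece}, and the integrand is $O(r^{-1/2})$ near $r=0$. So $\cK_v$ is bounded and norm continuous in $v$. The $v$-derivative of the integrand is bounded near $r=0$. Its pieces are $O(b^{-1/2})$ if $d\ge3$ or $v\ne0$, which gives the $C^1$ property. The lags in $[\epsilon,1/\epsilon]$ map the unit ball of $E$ to a $C^1$-bounded set of functions supported in $\ball\times\Theta$. Hence $\cK_v$ is compact, and by the Fredholm alternative it suffices to show that $1+\cK_v$ is injective.

Let $h=-\cK_vh$, so that $h$ has compact support. Fix a point $z_0$ and put
\[
u(z)=\int_0^\infty\big(P_r^{vr}h(z)-P_r^{vr}h(z_0)\big)\id r .
\]
Then $-(L^0-v\cdot\nabla)u=h=-A\cdot\nabla u$ weakly, that is, $L_vu=0$. By elliptic regularity $u$ and $h$ are smooth.

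If $d\ge3$, or $v\ne0$, or $\int h=0$, then $\int_0^\infty P_r^{vr}h\,\id r$ converges uniformly by \eqref{piece} and vanishes at infinity. It differs from $u$ by a constant, so the maximum principle gives $\nabla u=0$ and $h=0$.

In the remaining case $d=2$, $v=0$ and $\int h\ne0$. Let $z=(x,\theta)$ with $|x|$ large. By \eqref{kernel}, the lags $r>|x|^2$ contribute $O(1)$ to $u(z)$, and $\int_0^{|x|^2}|P_rh(z)|\,\id r=O(1)$. Then \eqref{llt} gives $u(z)\sim-2\varphi(0)(\int h)\log|x|$. So $u$ is nonconstant and attains an extremum, which contradicts the strong maximum principle.

Thus $\cT_v$ exists and has the regularity of $\cK_v$. For smooth $g$ we have $\cT_vg=g-A\cdot\nabla u$ with $-L_vu=g$, so $\cT_vg$ is smooth. For the last claim put $f_1=(L^0-v\cdot\nabla)f$. Then $\int_0^tP_r^{vr}f_1\,\id r=P_t^{vt}f-f$, whence $\int f_1=0$ and $\cK_vf_1=-A\cdot\nabla f$. So $L_vf=(1+\cK_v)f_1$ and $n_v(L_vf)=\rho\int f_1=0$.\qed

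\subsection{Proof of Lemma \ref{lem:est}}

Since $|h_t|\le|g|+C1_\ball$, the bounds \eqref{norms} are \eqref{piece}--\eqref{piece2} at $s=0$. For the lags $r\le1$ they follow from \eqref{kernel}, and then \eqref{flat} for those lags follows from \eqref{dens}.

\smallskip
\emph{Proof of \eqref{adiab}.} If $v_t\equiv0$, then $\psi_t$ and $u_t$ differ only by the lags $r>t_*-t$, and \eqref{norms} applies. Otherwise $\alpha=1/2$. The lags beyond $\min(N^{2/3},t_*-t)$ are again bounded by \eqref{norms}. In a piece of smaller scale $b$, the difference $h_{t+r}-h_t$ is supported in $\ball\times\Theta$ and is $O(b/N)$, and $|Y_{t+r}-Y_t-v_tr|\lesssim b^2/N$. Interpolate linearly between the two shifts. The interpolating paths have velocity $v_t+O(N^{-1/3})$, so \eqref{piece} applies to them. The piece thus contributes at most a constant times
\[
(b/N)\,b^{-1}+(b^2/N)\,b^{-3/2}.
\]
The lags $r\le1$ contribute $O(1/N)$ by \eqref{kernel}. The sum over dyadic $b\le N^{2/3}$ is $O(N^{-2/3})$.

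\smallskip
\emph{Proof of \eqref{dens}.} We show that no particle is displaced much by the probe. Let $\mathcal O^j$ be the time in $[0,N]$ during which $x^j_t-X_t\in\ball$.

First let $w=0$. Take a smooth $g\ge1_\ball$ with compact support, and $t_*=2N$. Then $\|\psi_t\|_\infty\lesssim\log N$ by \eqref{norms}, and $|A\cdot\nabla(\psi_t-u_t)|\lesssim N^{-1/2}g$ by \eqref{adiab}. The one-particle formula \eqref{ito} gives, from any starting point and time $s$,
\[
\Big\langle\int_s^Ng(z_t)\,\id t\Big\rangle\le C\log N+CN^{-1/2}\Big\langle\int_s^Ng(z_t)\,\id t\Big\rangle .
\]
So the left side is $O(\log N)$. Khasminskii's lemma (expand the exponential and use the Markov property) yields $\langle\exp(c\,\mathcal O^j/\log N)\rangle\le2$.

For general $w$, condition on the initial configuration. A Girsanov transformation of the noise $\xi^j$ removes $w$ from the equation for $(x^j_t-X_t,\theta_t^j)$. The density and its inverse have bounded moments, because $\int_0^N|w|^2\id t\lesssim1$. Call particle $j$ \emph{bad} if $\mathcal O^j>(\log N)^4$. By Cauchy--Schwarz this has probability at most $Ce^{-c(\log N)^3}$. If the particle starts at a distance $r\ge N^2$ from the probe, the probability is also at most $Ce^{-cr}$, since all drifts are bounded.

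A Poisson variable of bounded mean has $L^p$-norm $O(p)$. So the sum of a function $f$ over the initial points has $L^p$-norm $O(p\|f\|_1)$. Apply Minkowski's inequality conditionally on the initial points, with $p=\log N$, and take for $f$ the $p$-th root of the above probability bounds. It follows that the number of bad particles has $L^p$-norm $o(1)$.

Every other particle stays within distance $C(\log N)^4$ of its free path, the one with the same noises and $U=0$. At each time the free particles are Poisson with intensity $\rho\,\id x\,\nu(\id\theta)$. So the number of particles in any fixed unit cube is $\prec1$. Since $|X_t-Y_t|\lesssim\sqrt N$, a maximum over $O(N^{d/2})$ cubes gives the same bound for a cube attached to the probe. Minkowski's inequality now gives \eqref{dens}, and also its analogue for the sums $\cN_t^{\rm lab}(f)=\sum_jf(x^j_t,\theta^j_t)$.

\smallskip
\emph{Proof of \eqref{flat}.} Let $f=\nabla^k\Psi(\cdot-Y_t-a)$, with $a$ deterministic and any $k\ge0$. Put $\Phi(a)=\cN^{\rm lab}_t(f)-\rho\int f$. It\^o's formula gives
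\begin{equation}\label{lab}
\Phi(a)=\Big(\cN_0^{\rm lab}(P_tf)-\rho\int f\Big)-\int_0^t\sum_jA(x^j_s-X_s)\cdot\nabla P_{t-s}f(x_s^j,\theta_s^j)\,\id s+m_t ,
\end{equation}
where $m_t$ is the final value of a martingale with quadratic variation at most $C\int_0^t\cN_s^{\rm lab}(|\partial P_{t-s}f|^2)\,\id s$. The first term is a centered Poisson sum, with $L^p$-norm $O(p\|P_tf\|_2)$ by Bernstein's inequality. By \eqref{piece}, \eqref{piece2}, \eqref{dens} and BDG, the three terms are respectively $\prec$
\[
b^{(1-\alpha-k)/2},\qquad b^{1/2-\alpha}\!\int_0^N\!\frac{\id s}{(b+s)^{1+k/2}},\qquad
\Big(b^{3/2-\alpha}\!\int_0^\infty\!\frac{\id s}{(b+s)^{3/2+k}}\Big)^{1/2}.
\]
Hence $\Phi(a)\prec b^{(1-\alpha-k)/2}$. The same bound holds for the derivatives of $\Phi$, which correspond to larger $k$. On a unit cube, $\sup|\Phi|\lesssim\sum_{i\le d}\int|\nabla^i\Phi|$. Covering the region $|a|\lesssim\sqrt N$ with such cubes, we may substitute the random value $a=X_t-Y_t$, which gives \eqref{flat}.\qed

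\subsection{Proof of Lemma \ref{lem:sharp}}

Here $|\partial^kP_s\Psi|\lesssim b(b+s)^{-k/2}\omega_{b+s}$, by \eqref{kernel} and because $\cT_0A$ has compact support. We use two bounds without logarithms, for fixed $p$.

First, $\|\cN^{\rm lab}_t(\omega_{b'}(\cdot-a))\|_{L^p}\le C_p$ for $b'\ge N^{3/4}$. Indeed a displacement of size $C(\log N)^4$ changes $\omega_{b'}$ by a bounded factor, and the bad particles are negligible. Second, \eqref{lln} gives $\|\int_I\cN_s(1_\ball)\,\id s\|_{L^p}\le C_p|I|$ for intervals with $|I|\ge N^{3/4}$.

Insert these in \eqref{lab}, cutting the time integral in the second term into intervals of length about $N^{3/4}$. In $L^p$ the three terms are at most $C_p$ times
\[
b^{(1-k)/2},\qquad b\int_0^\infty\frac{\id s}{(b+s)^{(3+k)/2}},\qquad\Big(b^2\int_0^\infty\frac{\id s}{(b+s)^{2+k}}\Big)^{1/2},
\]
and each is $O(b^{(1-k)/2})$. On a square $\Sigma$ of side $\sqrt b$ we have $\sup_\Sigma|\Phi|\lesssim\sum_{i\le2}b^{i/2-1}\int_\Sigma|\nabla^i\Phi|$, so this supremum obeys the same bound. The possible values of $X_t$ are covered by $O(N/b)$ such squares, and the maximum over them costs a factor $(N/b)^{1/p}$. That is the first claim. The second follows from the same covering, because $|\partial\Psi|^2\lesssim b\,\omega_b^2\le\omega_b$ and $\omega_b$ changes by a bounded factor under shifts of size $\sqrt b$.\qed

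\end{document}
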